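\documentclass[12pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title{Mapping tori of pseudo-Anosov maps of least dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudo-Anosov map is a minimizer if no pseudo-Anosov map of the same surface has smaller dilatation. Farb, Leininger and Margalit asked whether a single hyperbolic 3--manifold can have infinitely many minimizers among its monodromies. We prove that it can. In fact, every minimizer on a closed surface can be punctured so that it remains a minimizer and its mapping torus lies in a fixed finite set. We also show that, for the least dilatation $\delta_g$ in genus $g$, the lower limit of $g\log\delta_g$ is a limit along an arithmetic progression and is isolated among the limit points.
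\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures, and write $S_g=S_{g,0}$. Gluing the ends of $S\times[0,1]$ by a homeomorphism $\phi$ produces the mapping torus $M_\phi$, which fibers over the circle with monodromy $\phi$. By a theorem of Thurston \cite{Otal}, $M_\phi$ is hyperbolic exactly when the class of $\phi$ is pseudo-Anosov. A fibered manifold with first Betti number $b_1\geq 2$ fibers in infinitely many ways, so one manifold can carry pseudo-Anosov maps of infinitely many surfaces.

Let $\delta_{g,p}$ be the least dilatation of a pseudo-Anosov map of $S_{g,p}$, and put $\delta_g=\delta_{g,0}$. A map that attains this value is a \emph{minimizer}. Penner \cite{Pen} proved that for $g\geq2$,
\begin{equation}\label{Eq:Penner}
\frac{\log 2}{12g-12}\leq\log\delta_g\leq\frac{\log 11}{g},
\end{equation}
and McMullen \cite{Mc} asked whether $g\log\delta_g$ converges. Its upper limit is at most $\log\frac{3+\sqrt5}{2}$, by work of Hironaka, Aaber--Dunfield and Kin--Takasawa \cite{Hi1,AD,KT}. Hironaka \cite{Hi2} conjectured that this number is also the lower limit. Sharp lower bounds are known for fully punctured maps with at least two puncture orbits \cite{HT} and for braids with many strands \cite{TZ}, but not for closed surfaces of large genus. The order of $\log\delta_{g,p}$ is $(\log p)/p$ for fixed $g\geq2$ \cite{Tsai}, and $1/g$ for fixed $p$ \cite{Yaz}.

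For a pseudo-Anosov map $\phi$ of $S$, let $\lam(\phi)$ be its dilatation and let $\phi^\circ$ be its restriction to the complement of the singularities. The main structural result on small dilatations is the following.

\begin{theorem}[\cite{FLM}, see also \cite{Agol}]\label{Thm:FLM}
Given $K>0$, the manifolds $M_{\phi^\circ}$, taken over all surfaces $S$ with $\chi(S)<0$ and all pseudo-Anosov maps $\phi$ of $S$ with $|\chi(S)|\log\lam(\phi)\leq K$, fall into finitely many homeomorphism types.
\end{theorem}

Farb, Leininger and Margalit deduced that infinitely many minimizers arise from Dehn fillings of one manifold. They asked whether the fillings can be avoided.

\begin{question}[{\cite[Question 1.8]{FLM}}]\label{Q:FLM}
Is there a hyperbolic 3--manifold with infinitely many fibrations whose monodromies are minimizers on their fibers $S_{g_k,p_k}$?
\end{question}

Our first theorem answers this question.

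\begin{theoremA}
There is a finite set of hyperbolic 3--manifolds with the following property. For every $g\geq2$ and every minimizer $\phi$ on $S_g$, there is a finite invariant set $X\subset S_g$ such that the restriction of $\phi$ to $S_g-X$ is a minimizer on $S_{g,|X|}$ and its mapping torus belongs to the set. In particular, the answer to Question \ref{Q:FLM} is yes, and one manifold contains minimizers for a set of genera of positive upper density.
\end{theoremA}

The second theorem concerns McMullen's question. Put
\[
\kappa=\liminf_{g\to\infty}\,(2g-2)\log\delta_g .
\]

\begin{theoremB}
There are an integer $m\geq1$, a nonempty set $R$ of residues modulo $m$, integers $p_r\geq0$ for $r\in R$, and $\eta>0$, such that the following holds for all large $g$.
\begin{enumerate}
\item If $g\equiv r\pmod m$ with $r\in R$, then
\[
\log\delta_g=\frac{\kappa}{2g-2+p_r}+O(g^{-5/2})
\qquad\text{and}\qquad \delta_{g,p_r}=\delta_g .
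\]
Every minimizer on $S_g$, punctured at $p_r$ suitable points, is a monodromy of one of finitely many hyperbolic manifolds, each of which is closed or has $b_1=2$.
\item Otherwise, $(2g-2)\log\delta_g\geq\kappa+\eta$.
\end{enumerate}
\end{theoremB}

Thus the number of punctures in Question \ref{Q:FLM} can be taken constant. Our last theorem shows that the analogue of $\kappa$ for a fixed number of punctures depends on that number.

\begin{theoremC}
There are $\eps,\eta>0$ and an integer $P$ such that $\delta_{g,p}\geq\delta_g$ whenever $g\geq2$ and $p\leq\eps g$. If in addition $p>P$, then $(2g-2)\log\delta_{g,p}\geq\kappa+\eta$.
\end{theoremC}

We do not identify the manifolds or the constants. Nor do we decide whether $R$ contains every residue, so McMullen's question remains open.

We borrow some terminology from Algom-Kfir and Rafi \cite{AR}, who proved a version of Theorem \ref{Thm:FLM} for train-track maps. They describe a map of small dilatation by an \emph{archetype} from a finite list together with the heights of its stacks of edges, and they change the heights by surgery on the mapping torus. For surfaces, a fibered cone plays the part of the archetype, a cohomology class records the heights, and the surgery is Dehn filling. Our argument has two main steps. We remove only the singular orbits that are short compared with the genus, and show that this preserves minimality. We then vary the heights to show that an archetype with boundary and $b_1\geq3$ can always be improved.

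The closest earlier results are \cite[Corollary 1.7]{FLM} and the analysis of the magic manifold and its fillings in \cite{Hi1,AD,KT,KKT}. In those particular manifolds, the authors track the genus under filling and choose primitive classes near the best ray. Theorem \ref{Thm:FLM} was combined with lattice point counting in \cite{LM}.

\section{Background}

\subsection{Dilatation and punctures}
We do not distinguish between punctures and boundary components of a surface. A \emph{hyperbolic manifold} is a compact orientable 3--manifold whose interior has a complete hyperbolic metric of finite volume.

\begin{proposition}\label{Prop:Punct}
Let $\phi$ be a pseudo-Anosov homeomorphism of $S=S_{g,p}$.
\begin{enumerate}
\item The restriction of $\phi$ to the complement of a finite invariant set is pseudo-Anosov, with the same dilatation.
\item If filling in all punctures gives a pseudo-Anosov class $\bar\phi$, then $\lam(\bar\phi)\leq\lam(\phi)$.
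\item The domain $S^\circ$ of $\phi^\circ$ satisfies $|\chi(S^\circ)|\leq3|\chi(S)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), use the same foliations. For (2), the extension of $\phi$ to $S_g$ has entropy $\log\lam(\phi)$, and a pseudo-Anosov map minimizes entropy in its isotopy class \cite[Expos\'e 10]{FLP}. For (3), the Euler--Poincar\'e formula allows at most $4g-4+p$ singular points in $S$.
\end{proof}

\subsection{Fibered cones}

\begin{theorem}[Thurston \cite{ThNorm}, Fried \cite{Fried}, McMullen \cite{Mc}]\label{Thm:Cone}
Let $M$ be hyperbolic. There are finitely many open cones in $H^1(M;\RR)$, the \emph{fibered cones}, whose primitive integral classes $\al$ correspond to the fibrations of $M$ with connected fiber. Write $S_\al$ for the fiber and $\phi_\al$ for the monodromy. On each fibered cone $C$ the following hold.
\begin{enumerate}
\item The Thurston norm is an integral linear form, and $\|\al\|=|\chi(S_\al)|$.
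\item There is a positive real-analytic function $h$, homogeneous of degree $-1$, with $h(\al)=\log\lam(\phi_\al)$ for primitive $\al$.
\item For $E(\al)=\|\al\|\,h(\al)$ and any $K$, the set $\{\al\in C:\|\al\|=1,\ E(\al)\leq K\}$ is compact.
\end{enumerate}
\end{theorem}

The function $E$ is constant on rays and attains its minimum on $C$. We denote the minimum by $E(M,C)$.

\subsection{Boundary slopes}
Let $\al\in C$ be primitive and let $T$ be a boundary torus of $M$. The fibration restricts to a fibration of $T$, so
\[
\al|_T=n_T(\al)\,u_T(\al),
\]
where $n_T(\al)$ is a positive integer and $u_T(\al)\in H^1(T;\ZZ)$ is primitive. The fiber meets $T$ in $n_T(\al)$ parallel curves, which form one orbit of punctures. Their slope is the kernel of $u_T(\al)$. The number of punctures $p(\al)$ and the genus $g(\al)$ of $S_\al$ satisfy
\begin{equation}\label{Eq:Genus}
p(\al)=\sum_Tn_T(\al),\qquad 2g(\al)-2=\|\al\|-p(\al).
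\end{equation}
Filling $T$ along the slope of the fiber fills in the corresponding orbit of punctures. Fix a norm $|\cdot|$ on each $H^1(T;\RR)$.

\begin{proposition}\label{Prop:Slope}
Given $M$, $C$ and $K$, there is $c>1$ such that every primitive $\al\in C$ with $E(\al)\leq K$ satisfies
\[
\|\al\|/c\leq n_T(\al)\,|u_T(\al)|\leq c\,\|\al\|
\]
for every boundary torus $T$.
\end{proposition}

\begin{proof}
The kernel of the restriction to $T$ is a rational subspace. If it met the open cone $C$, it would contain a primitive class of $C$, which is impossible. Hence the norm of $\al|_T$, divided by $\|\al\|$, is a positive continuous function on $C$ that is constant on rays. Now apply Theorem \ref{Thm:Cone}(3).
\end{proof}

\begin{theorem}[Thurston \cite{ThNotes}]\label{Thm:Fill}
A hyperbolic manifold has a finite set of slopes on its boundary such that filling every boundary torus along a slope outside this set gives a closed hyperbolic manifold.
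\end{theorem}

For each $M$ we fix such a set and call its members \emph{exceptional}.

\section{Surgery of archetypes}

\begin{definition}
An \emph{archetype} is a hyperbolic manifold $M$ with a fibered cone $C$, such that $b_1(M)\geq2$ and the restriction $H^1(M;\RR)\to H^1(T;\RR)$ is onto for every boundary torus $T$. The manifold may be closed. A primitive class $\al\in C$ is \emph{good} if none of its boundary slopes is exceptional.
\end{definition}

In an archetype, each slope $s$ defines a rational hyperplane $\{\al:\al(s)=0\}$, because restriction is onto. We call the hyperplane exceptional if $s$ is. The good classes are the primitive classes of $C$ outside these finitely many hyperplanes.

\begin{proposition}\label{Prop:Good}
If $\al$ is a good class of an archetype, then $g(\al)\geq2$ and $\log\delta_{g(\al)}\leq h(\al)$.
\end{proposition}

\begin{proof}
Filling $M$ along the boundary slopes of $S_\al$ gives the mapping torus of $\bar\phi_\al$. It is hyperbolic by Theorem \ref{Thm:Fill}, so $\bar\phi_\al$ is a pseudo-Anosov class on a closed surface of genus at least $2$. Apply Proposition \ref{Prop:Punct}(2).
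\end{proof}

The next proposition reverses this construction.

\begin{proposition}\label{Prop:Compact}
Let $\phi_i$ be a pseudo-Anosov map of $S_{g_i,p_i}$. Suppose that $g_i\to\infty$, that $p_i/g_i\to0$, and that $g_i\log\lam(\phi_i)$ is bounded. After passing to a subsequence, there are an archetype $(M,C)$ and good classes $\al_i\in C$ such that:
\begin{enumerate}
\item $\phi_{\al_i}$ is conjugate to the restriction of $\phi_i$ to the complement of a finite invariant set. In particular $g(\al_i)=g_i$, $p(\al_i)\geq p_i$ and $h(\al_i)=\log\lam(\phi_i)$.
\item $E(\al_i)-(2g_i-2)\log\lam(\phi_i)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{Thm:FLM}, we may assume that every $\phi_i^\circ$ is the monodromy of a primitive class $\beta_i$ in one fibered cone of one manifold $N$. By Proposition \ref{Prop:Punct}(3), $\|\beta_i\|$ is comparable to $g_i$ and $E(\beta_i)$ is bounded.

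Pass to a subsequence so that on each boundary torus of $N$ the slopes of the $\beta_i$ are either all equal or pairwise distinct. Call the torus \emph{long} in the first case and \emph{short} in the second. By Proposition \ref{Prop:Slope}, $n_T(\beta_i)$ is comparable to $g_i$ on a long torus. On a short torus $|u_T(\beta_i)|\to\infty$, so $n_T(\beta_i)=o(g_i)$.

Each torus corresponds either to an orbit of punctures of $S_{g_i,p_i}$ or to an orbit of singular points. Since $p_i=o(g_i)$, for large $i$ every long torus corresponds to an orbit of singular points. Let $M$ be the result of filling each long torus of $N$ along its constant slope. Then $M$ is the mapping torus of $\phi_i$ restricted to the complement of the singular orbits that belong to short tori. This restriction is pseudo-Anosov by Proposition \ref{Prop:Punct}(1), so $M$ is hyperbolic.

Let $\al_i\in H^1(M;\ZZ)$ be the class of this fibration. We may assume that all $\al_i$ lie in one fibered cone $C$. They are primitive and $\|\al_i\|\to\infty$, so $b_1(M)\geq2$. The boundary tori of $M$ are the short tori, and on each of them the slopes of the $\al_i$ are pairwise distinct. Hence restriction to each torus has rank two, and $(M,C)$ is an archetype. For the same reason, all but finitely many $\al_i$ are good. This proves (1).

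By \eqref{Eq:Genus}, the difference in (2) equals $p(\al_i)\log\lam(\phi_i)$. It tends to zero because $p(\al_i)=o(g_i)$.
\end{proof}

\section{Finiteness}

We first show that a small number of punctures cannot lower the least dilatation.

\begin{proposition}\label{Prop:Few}
There is $\eps_0>0$ such that $\delta_{g,p}\geq\delta_g$ whenever $g\geq2$ and $p\leq\eps_0g$.
\end{proposition}

\begin{proof}
Otherwise there are $g_i\geq2$ and $p_i\leq g_i/i$ with $\delta_{g_i,p_i}<\delta_{g_i}$. Then $p_i\geq1$, so $g_i\to\infty$. By \eqref{Eq:Penner}, Proposition \ref{Prop:Compact} applies to minimizers on the surfaces $S_{g_i,p_i}$. Along a subsequence it gives good classes $\al_i$ of genus $g_i$ with $h(\al_i)=\log\delta_{g_i,p_i}$. Proposition \ref{Prop:Good} now yields $\delta_{g_i}\leq\delta_{g_i,p_i}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\phi$ be a minimizer on $S_g$. By \eqref{Eq:Penner} and Theorem \ref{Thm:FLM}, the map $\phi^\circ$ is the monodromy of a class $\beta$ on a manifold $N$ from a fixed finite list. We have $\|\beta\|\leq6g$ and $E(\beta)\leq6\log11$. Let $t$ bound the number of boundary tori of the manifolds on the list. Choose $c$ so that Proposition \ref{Prop:Slope} holds with $K=6\log11$ for all their fibered cones.

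Let $X$ be the union of the singular orbits of $\phi$ that have at most $\eps_0g/t$ points. Then $|X|\leq\eps_0g$. The restriction of $\phi$ to $S_g-X$ is pseudo-Anosov with dilatation $\delta_g$, and $\delta_g\leq\delta_{g,|X|}$ by Proposition \ref{Prop:Few}. So the restriction is a minimizer.

Its mapping torus is obtained from $N$ by filling the tori $T$ with $n_T(\beta)>\eps_0g/t$ along the slopes of the fiber. On such a torus,
\[
|u_T(\beta)|\leq\frac{c\,\|\beta\|}{n_T(\beta)}\leq\frac{6ct}{\eps_0}.
\]
Only finitely many slopes satisfy this bound, so only finitely many manifolds occur. They account for every genus, so one of them occurs for a set of genera of positive upper density. Fibers of different genera belong to different fibrations.
\end{proof}

\section{Optimal archetypes}

Filling a boundary torus along a slope of length about $q$ lowers the Euler characteristic of a fiber by a proportion of order $1/q$. Moving the class so that it has that slope costs only $O(1/q^2)$. The next proposition makes this precise.

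\begin{proposition}\label{Prop:Drop}
Every archetype satisfies $E(M,C)\geq\kappa$. The inequality is strict if $\partial M\neq\emptyset$ and $b_1(M)\geq3$.
\end{proposition}

\begin{proof}
Let $V\subset H^1(M;\RR)$ be a rational subspace of dimension at least two that lies in no exceptional hyperplane, and let $\beta\in V\cap C$. There are distinct good classes $\al_i\in V$ whose rays converge to the ray of $\beta$. Then $\|\al_i\|\to\infty$, so $h(\al_i)\to0$. Proposition \ref{Prop:Good} and \eqref{Eq:Penner} force $g(\al_i)\to\infty$. Proposition \ref{Prop:Good} and \eqref{Eq:Genus} therefore give
\begin{equation}\label{Eq:Drop}
\kappa\leq\liminf_{i\to\infty}\bigl(\|\al_i\|-p(\al_i)\bigr)h(\al_i)
=E(\beta)\,\liminf_{i\to\infty}\Bigl(1-\frac{p(\al_i)}{\|\al_i\|}\Bigr).
\end{equation}
Let $\beta_0\in C$ minimize $E$, with $\|\beta_0\|=1$. Taking $V=H^1(M;\RR)$ and $\beta=\beta_0$ proves the first claim.

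Now suppose that $b_1(M)\geq3$ and that $T$ is a boundary torus. Put $v=\beta_0|_T$, which is nonzero by the proof of Proposition \ref{Prop:Slope}. There are infinitely many primitive $u\in H^1(T;\ZZ)$ within a bounded distance of the ray through $v$. If the ray is irrational, take the convergents of its slope. If it contains a primitive vector $u_0$, complete this to a basis $u_0,u_1$ and take $u=u_1+ju_0$. Thus $u=qv+O(1)$, with real numbers $q\to\infty$.

Since restriction to $T$ is onto, there is a class $\beta=\beta_0+O(1/q)$ with $\beta|_T=u/q$. For large $q$ it lies in $C$. The function $E$ is smooth and has a minimum at $\beta_0$, so
\[
E(\beta)=E(M,C)+O(q^{-2}),\qquad \|\beta\|=1+O(q^{-1}).
\]
Let $V$ be the set of classes whose restriction to $T$ is a real multiple of $u$. This rational hyperplane contains $\beta$ and has dimension at least two. It determines $u$ up to sign, so it is not exceptional when $q$ is large.

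For the classes $\al_i\in V$ chosen above, and large $i$, we have $\al_i|_T=n_T(\al_i)u$. Hence $n_T(\al_i)/\|\al_i\|\to1/(q\|\beta\|)$. As $p(\al_i)\geq n_T(\al_i)$, inequality \eqref{Eq:Drop} gives
\[
\kappa\leq\bigl(E(M,C)+O(q^{-2})\bigr)\bigl(1-q^{-1}+O(q^{-2})\bigr).
\]
The right side is less than $E(M,C)$ for large $q$.
\end{proof}

\begin{definition}
An archetype is \emph{optimal} if $E(M,C)=\kappa$.
\end{definition}

By Proposition \ref{Prop:Drop}, an optimal archetype is closed or has $b_1=2$.

\begin{proposition}\label{Prop:Gap}
There are a finite set $\calO$ of optimal archetypes and constants $\eta,\eps_1,g_0>0$ with the following property. Let $\phi$ be a pseudo-Anosov map of $S_{g,p}$ with
\[
g\geq g_0,\qquad p\leq\eps_1g,\qquad(2g-2)\log\lam(\phi)<\kappa+\eta .
\]
Then the restriction of $\phi$ to the complement of some finite invariant set is conjugate to $\phi_\al$, for a primitive class $\al$ of a member of $\calO$.
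\end{proposition}

\begin{proof}
Up to homeomorphism there are countably many archetypes. Write the set of optimal ones as an increasing union of finite sets $\calO_j$. If the proposition fails, then for each $j$ there is a counterexample $\phi_j$ for the choices $\calO=\calO_j$, $\eta=\eps_1=1/j$ and $g_0=j$.

Proposition \ref{Prop:Compact} applies to this sequence. Along a subsequence, suitable restrictions of the $\phi_j$ are monodromies of classes $\al_j$ of a single archetype $(M,C)$, and $\limsup E(\al_j)\leq\kappa$. By Proposition \ref{Prop:Drop}, this archetype is optimal. It belongs to $\calO_j$ for all large $j$, which contradicts the choice of $\phi_j$.
\end{proof}

It remains to determine which genera an optimal archetype produces.

\begin{proposition}\label{Prop:Heights}
Let $(M,C)$ be an optimal archetype. Then $p(\al)$ is bounded on the primitive classes of $C$. Moreover, there is an integer $m\geq1$ with the following property. For every primitive $\al_0\in C$ and all large $g\equiv g(\al_0)\pmod m$, there is a good class $\al\in C$ with
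\[
g(\al)=g,\qquad p(\al)=p(\al_0),\qquad E(\al)=\kappa+O(g^{-3/2}).
\]
\end{proposition}

\begin{proof}
Put $b=b_1(M)$. Choose coordinates on $H^1(M;\ZZ)=\ZZ^b$ in which the Thurston norm on $C$ is $d$ times the first coordinate, for an integer $d\geq1$.

If $M$ is closed, then $p(\al)=0$, and we put $D=1$. Otherwise $b=2$, and restriction to a boundary torus $T$ is given by a $2\times2$ integer matrix with determinant $D_T\neq0$. Multiplying by the adjugate matrix shows that $n_T(\al)$ divides $D_T\al$, and hence divides $D_T$ when $\al$ is primitive. So $n_T(\al)$ is the greatest common divisor of $D_T$ and the entries of $\al|_T$. Put $D=\prod_T|D_T|$. In both cases $p(\al)$ is bounded and depends only on $\al$ modulo $D$.

Let $m=dD$, write $\al_0=(a_1,\dots,a_b)$, and let $g\equiv g(\al_0)\pmod m$ be large. The integer $x=a_1+2(g-g(\al_0))/d$ satisfies
\[
x\equiv a_1\pmod D,\qquad dx=2g-2+p(\al_0).
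\]
Let $\beta_0=(1,\xi_2,\dots,\xi_b)\in C$ minimize $E$. Consider the first $Y=\lceil x^{1/4}\rceil$ integers $y\geq\xi_2x$ with $y\equiv a_2\pmod D$.

We claim that one of them is coprime to $x$. If a prime divides both $x$ and $D$, then $b=2$ and the prime divides $a_1$. It then does not divide $a_2$, so it divides none of these integers. Any other prime factor $\ell$ of $x$ divides exactly one of every $\ell$ consecutive terms of the progression. If $x$ has $\omega$ distinct prime factors, inclusion--exclusion shows that at least $2^{-\omega}Y-2^\omega$ of our integers are coprime to $x$. Since $2^\omega=x^{o(1)}$, this number is positive for large $x$.

Choose such a $y$ and put $\al=(x,y,\lfloor\xi_3x\rfloor,\dots,\lfloor\xi_bx\rfloor)$. This class is primitive, and $\al/x=\beta_0+O(x^{-3/4})$. Hence $\al\in C$ and $E(\al)=\kappa+O(x^{-3/2})$. We have $\al\equiv\al_0\pmod D$, so $p(\al)=p(\al_0)$, and \eqref{Eq:Genus} gives $g(\al)=g$.

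If $M$ is closed, then $\al$ is good. If $b=2$, the exceptional hyperplanes are lines and contain only finitely many primitive classes, so $\al$ is good for large $g$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $\calO$ and $\eta$ from Proposition \ref{Prop:Gap}. Let $m$ be a common multiple of the integers that Proposition \ref{Prop:Heights} gives for the members of $\calO$. Let $R$ be the set of residues of $g(\al)$ modulo $m$, as $\al$ ranges over the primitive classes of members of $\calO$. For $r\in R$, let $p_r$ be the largest value of $p(\al)$ among those classes with $g(\al)\equiv r$.

If $g$ is large and its residue is not in $R$, then Proposition \ref{Prop:Gap} gives $(2g-2)\log\delta_g\geq\kappa+\eta$. This proves (2). By the definition of $\kappa$, it also shows that $R$ is nonempty.

Now let $g\equiv r\in R$ be large. Propositions \ref{Prop:Heights} and \ref{Prop:Good} give
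\begin{equation}\label{Eq:Upper}
\log\delta_g\leq\frac{\kappa}{2g-2+p_r}+O(g^{-5/2}).
\end{equation}
So Proposition \ref{Prop:Gap} applies to any minimizer $\phi$ on $S_g$. It provides a primitive class $\al$ of a member of $\calO$ such that $\phi_\al$ is obtained by puncturing $\phi$. We have $g(\al)=g$ and $p(\al)\leq p_r$, and
\begin{equation}\label{Eq:Lower}
\log\delta_g=\frac{E(\al)}{\|\al\|}\geq\frac{\kappa}{2g-2+p(\al)} .
\end{equation}
If $p(\al)<p_r$, the right side of \eqref{Eq:Lower} exceeds $\kappa/(2g-2+p_r)$ by at least a constant multiple of $g^{-2}$. This contradicts \eqref{Eq:Upper} for large $g$. Hence $p(\al)=p_r$, and the two inequalities give the asymptotic formula.

Finally, $\delta_{g,p_r}\leq\lam(\phi_\al)=\delta_g$, and the reverse inequality holds for large $g$ by Proposition \ref{Prop:Few}. The manifolds in $\calO$ are closed or have $b_1=2$.
\end{proof}

Farb \cite[\S7.1]{Farb} asked whether $\delta_g$ is decreasing. A positive answer would settle the existence of McMullen's limit.

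\begin{corollary}
The sequence $g\log\delta_g$ converges in each of the following cases.
\begin{enumerate}
\item The sequence $\delta_g$ is eventually non-increasing.
\item The sequence $g\log\delta_g$ converges along a set of genera of density one.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), every large $g$ has some $g'\in[g-m,g]$ with residue in $R$, and $\delta_g\leq\delta_{g'}$. So the upper limit of $(2g-2)\log\delta_g$ is at most $\kappa$. In case (2), the set meets every residue class modulo $m$ infinitely often. By Theorem B, every residue then lies in $R$.
\end{proof}

\section{Examples}

\begin{example}
Let $M$ be the exterior of the link $6^2_2$. By \cite{Hi1,Hi2}, it has a fibered cone $C=\{(a,b):|a|<b\}$ with norm $2b$. The class $(a,b)$ restricts to $(a,3b)$ and $(3a,b)$ on the two boundary tori, so $(M,C)$ is an archetype. The function $h=h(a,b)$ is determined by
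\[
2\cosh(bh)=1+2\cosh(ah).
\]
Hence $E(M,C)=2\log\frac{3+\sqrt5}{2}$, attained on the ray $a=0$. Hironaka's conjecture says precisely that this archetype is optimal.

Given a large $g$, put $b=g+1$, and take $a=1$ if $3$ divides $b$ and $a=3$ otherwise. This class is good and has genus $g$ and four punctures. Therefore
\[
\log\delta_g\leq\frac{E(M,C)}{2g+2}+O(g^{-3}).
\]
If the conjecture holds, then $R$ contains every residue and every $p_r$ is at least $4$.

In that case the punctures in Theorem A are necessary. Indeed, a closed hyperbolic manifold with infinitely many fibrations has $b_1\geq2$, so each of its fibered cones is an archetype. By Proposition \ref{Prop:Drop}, its monodromies of genus $g$ satisfy $\log\lam\geq\kappa/(2g-2)$, which exceeds the bound above for large $g$.
\end{example}

\begin{question}
Does every optimal archetype have nonempty boundary?
\end{question}

\section{A lower bound for punctured surfaces}

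The bound on the number of punctures in an optimal archetype now gives the last theorem.

\begin{proof}[Proof of Theorem C]
Take $\calO$, $\eta$, $\eps_1$ and $g_0$ from Proposition \ref{Prop:Gap}, and put $\eps=\min\{\eps_0,\eps_1,1/g_0\}$. The first claim is Proposition \ref{Prop:Few}.

By Proposition \ref{Prop:Heights}, there is an integer $P\geq0$ with $p(\al)\leq P$ for all primitive classes of members of $\calO$. Suppose that $P<p\leq\eps g$. Then $p\geq1$, so $g\geq g_0$. If $(2g-2)\log\delta_{g,p}<\kappa+\eta$, then Proposition \ref{Prop:Gap} applies to a minimizer on $S_{g,p}$. It gives a primitive class $\al$ of a member of $\calO$ with $p(\al)\geq p>P$, which is impossible.
\end{proof}

In particular, for every fixed $p>P$,
\[
\liminf_{g\to\infty}g\log\delta_{g,p}\ \geq\ \liminf_{g\to\infty}g\log\delta_g+\eta/2 .
\]

\begin{thebibliography}{KKT13}

\bibitem[AD10]{AD} J. Aaber and N. Dunfield, \emph{Closed surface bundles of least volume}, Algebr. Geom. Topol. 10 (2010), 2315--2342.

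\bibitem[Ago11]{Agol} I. Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011), 1--17.

\bibitem[AR12]{AR} Y. Algom-Kfir and K. Rafi, \emph{Mapping tori of small dilatation irreducible train-track maps}, arXiv:1209.5635.

\bibitem[Far06]{Farb} B. Farb, \emph{Some problems on mapping class groups and moduli space}, Proc. Sympos. Pure Math. 74 (2006), 11--55.

\bibitem[FLM11]{FLM} B. Farb, C. Leininger and D. Margalit, \emph{Small dilatation pseudo-Anosov homeomorphisms and 3--manifolds}, Adv. Math. 228 (2011), 1466--1502. Numbering as in arXiv:0905.0219.

\bibitem[FLP79]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[Fri82]{Fried} D. Fried, \emph{Flow equivalence, hyperbolic systems and a new zeta function for flows}, Comment. Math. Helv. 57 (1982), 237--259.

\bibitem[Hir10]{Hi1} E. Hironaka, \emph{Small dilatation mapping classes coming from the simplest hyperbolic braid}, Algebr. Geom. Topol. 10 (2010), 2041--2060.

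\bibitem[Hir14]{Hi2} E. Hironaka, \emph{Small dilatation pseudo-Anosov mapping classes and short circuits on train track automata}, arXiv:1403.2987.

\bibitem[HT]{HT} E. Hironaka and C. C. Tsang, \emph{Standardly embedded train tracks and pseudo-Anosov maps with minimum expansion factor}, Groups Geom. Dyn.

\bibitem[KKT13]{KKT} E. Kin, S. Kojima and M. Takasawa, \emph{Minimal dilatations of pseudo-Anosovs generated by the magic 3--manifold and their asymptotic behavior}, Algebr. Geom. Topol. 13 (2013), 3537--3602.

\bibitem[KT13]{KT} E. Kin and M. Takasawa, \emph{Pseudo-Anosovs on closed surfaces having small entropy and the Whitehead sister link exterior}, J. Math. Soc. Japan 65 (2013), 411--446.

\bibitem[LM13]{LM} C. Leininger and D. Margalit, \emph{On the number and location of short geodesics in moduli space}, J. Topol. 6 (2013), 30--48.

\bibitem[McM00]{Mc} C. McMullen, \emph{Polynomial invariants for fibered 3--manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 519--560.

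\bibitem[Ota96]{Otal} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension 3}, Ast\'erisque 235 (1996).

\bibitem[Pen91]{Pen} R. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. 113 (1991), 443--450.

\bibitem[Thu79]{ThNotes} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Thu86]{ThNorm} W. Thurston, \emph{A norm for the homology of 3--manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem[Tsa09]{Tsai} C.-Y. Tsai, \emph{The asymptotic behavior of least pseudo-Anosov dilatations}, Geom. Topol. 13 (2009), 2253--2278.

\bibitem[TZ24]{TZ} C. C. Tsang and X. Zeng, \emph{Minimum dilatations of pseudo-Anosov braids}, arXiv:2412.01648.

\bibitem[Yaz20]{Yaz} M. Yazdi, \emph{Pseudo-Anosov maps with small stretch factors on punctured surfaces}, Algebr. Geom. Topol. 20 (2020), 2095--2128.

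\end{thebibliography}

\end{document}
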